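# Layer parity and the plane-wave phase of a Bose–Einstein condensate in a laser-assisted optical lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

We study $N$ condensate layers coupled by laser-assisted tunneling, using the full Gross–Pitaevskii energy with no ansatz. Variational work predicted stripe, plane-wave and normal phases for both even and odd $N$. We prove that all three occur for every even $N$ in a weak trap, with the plane wave an exact global minimizer on an open parameter region. For $N=3$, by contrast, a plane wave is never a ground state, whatever the tunneling, repulsion and trap strength. The predicted tricritical point therefore does not exist. We also exclude the plane wave for all odd $N$ at weak tunneling, and for all large odd $N$ over any bounded tunneling range in a weak trap. Finally, we prove that the lowest band has a single global minimum for every odd $N$, and we find the weak-tunneling onset of stripes.

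## Introduction

Raman coupling gives neutral bosons a spin-orbit interaction [1], and laser-assisted tunneling gives them a magnetic flux [2]. With two components, both settings support a modulated (stripe or vortex) phase, a polarized (plane-wave or biased-ladder) phase, and a symmetric (normal or Meissner) phase [3–6].

Sun, Hu, Wen, Liu, Juzeliūnas and Ji [7] extended this picture to $N$ layers of a tilted lattice. They minimized the energy numerically over superpositions of two lowest-band waves with opposite momenta. For both $N=2$ and $N=3$ they found three phases meeting at a tricritical point, and they reported similar behavior for larger $N$.

The same Hamiltonian describes coupled atomic wires [8]. Middleton-Spencer et al. [9] recently recovered the three phases for two wires and followed the growth of vortex lattices numerically as wires are added. Three-leg lattice ladders have been studied at strong coupling [10]. Richer stripe trial states have been used for spin-1 gases, whose interactions are different [11]. Rigorous weak-tunneling results exist for the related Lawrence–Doniach model [12]. To our knowledge, none of this work decides for which $N$ a plane wave is a true ground state.

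In this paper we compare the uniform states with arbitrary modulated states. The outcome depends on parity. (1) For every even $N$ we establish the three phases. (2) For odd $N$, repulsion does produce finite momenta, as predicted in Ref. [7]. However, it does so only through modulated states, in the whole $N=3$ diagram and in the ranges of larger $N$ specified below.

## Results

### The model

We use the resonant model of Ref. [7], with $\hbar$, the atomic mass and the Raman momentum set to one, so that $E_\lambda=1/2$. Label the layers by $m=-S,\dots,S$, where $S=(N-1)/2$. The energy per particle is

$$
E[\psi]=\Big\langle\sum_m\Big[\tfrac12|(-i\nabla+m\mathbf e_x)\psi_m|^2+\delta m^2|\psi_m|^2+g|\psi_m|^4\Big]-2J\,\mathrm{Re}\sum_m\psi_m^*\psi_{m+1}\Big\rangle . \tag{1}
$$

Brackets denote the spatial average, and $\langle\sum_m|\psi_m|^2\rangle=1$. Here $\delta\ge0$ is the trap strength and $g>0$ is $g_{\rm 2D}$ times the mean density. We take $J>0$, since its sign can be gauged away.

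We admit every finite-energy state that is periodic, up to constant phases, on a rectangle of any size. A *ground state* attains the infimum of (1) over all these states.

A *uniform* state has the form $e^{ikx}u$ with a constant unit vector $u$. It is *normal* if $k=0$ and a *plane wave* if $k\ne0$. The system is in the *stripe phase* if some modulated state has lower energy than every uniform state.

### Single particle spectrum

Let $\varepsilon(k)=\varepsilon_{N,\delta}(k)$ be the lowest eigenvalue of

$$
h(k)=\tfrac12(k+F)^2+\delta F^2-JM ,
$$

where $F=\mathrm{diag}(m)$ and $M$ is the nearest-neighbor hopping matrix. This eigenvalue is simple, analytic and even in $k$.

**Theorem 1.** *If $N'\ge N$ have the same parity, then for all $k$*

$$
\varepsilon_{N,\delta}(k)-\varepsilon_{N,\delta}(0)\ \ge\ \varepsilon_{N',0}(k)-\varepsilon_{N',0}(0). \tag{2}
$$

*For every odd $N$, $J>0$ and $\delta\ge0$, the only global minimum of $\varepsilon$ is at $k=0$, and $\varepsilon''(0)>0$.*

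Thus confinement always favors zero momentum. The second statement proves the odd-$N$ rule that Ref. [7] observed by diagonalization.

### Ground state phase diagram

#### Even $N$

**Theorem 2.** *For every even $N$ there is $\delta_N>0$ such that, for each $0<\delta<\delta_N$, the $(J,g)$ plane contains nonempty open regions of the stripe, plane-wave and normal phases. In the plane-wave region the only ground states, up to a constant phase, are one mirror pair $e^{ikx}u_m$ and $e^{-ikx}u_{-m}$ with $k\neq0$. For $N=2$ and $N=4$ this also holds at $\delta=0$.*

The plane-wave regions that we construct lie at small $g$. For $N=2$ they cover the known window $1/\sqrt{24}<J<1/4$ [3,7,9]. For all even $N\ge6$ they lie near $J=3/5$.

#### Odd $N$

**Theorem 3.** *Let $N$ be odd. No plane wave is a ground state, for any $g>0$, in each of these cases:*

*(a) $N=3$, with any $J>0$ and $\delta\ge0$;*

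*(b) any odd $N$, with $J\le1/50$ and any $\delta\ge0$;*

*(c) $J\le J_1$, $N\ge N_1$ and $\delta\le\delta_1$, where $J_1$ is arbitrary and $N_1$, $\delta_1>0$ depend only on $J_1$.*

The $N=3$ diagram therefore contains only normal and stripe phases. The plane wave of Ref. [7] is an artifact of the ansatz. The perturbation that destroys it adds two side bands $k\pm q$ to a condensate at $k$, and two opposite waves cannot represent this.

At weak tunneling we can also locate the transition. Define $\Delta=\min_{|p|\ge1/2}\varepsilon(p)-\varepsilon(0)$.

**Theorem 4.** *There are constants $J_0,\delta_0,C>0$ such that the following holds for all odd $N\ge3$, $J\le J_0$ and $\delta\le\delta_0$. The normal state is the unique ground state, up to a phase, if $2g<\Delta$. The system is in the stripe phase if $2g>(1+CJ^2)\Delta$. For $\delta=0$, fixed $N$ and $J\to0$, the onset is therefore*

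$$
g_c=\frac{S^2(2J)^{2S}}{4\,(S!)^4}\,[1+o(1)] . \tag{3}
$$

For $N=3,5,7$ this gives $J^2$, $J^4$ and $J^6/9$. To leading order, the two-wave ansatz compares the normal energy $\varepsilon(0)+g$ with the stripe energy $\varepsilon(0)+\Delta+g/2$. Its threshold $2\Delta$ is four times too large.

## Discussions and conclusions

A plane-wave ground state has layer polarization $\langle F\rangle=-k$. Our results predict a spontaneously polarized uniform condensate in a suitable window for four layers, and in no window for three.

The parity effect persists in thick stacks. Take $J_1>3/5$, $N\ge N_1$ and a sufficiently weak trap. Then the plane-wave region near $J=3/5$ appears and disappears as single layers are added. We have not estimated its width in $g$.

All statements concern the mean-field energy (1). We do not determine the pattern of the stripe phase or the order of the transitions. We expect the plane wave to be absent for all odd $N$, but for odd $N\ge5$ this remains unproved outside cases (b) and (c).

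## Methods

Below, $c$ and $C$ denote positive constants unless defined otherwise. Powers of a vector are taken componentwise, and $u^2$ also denotes the corresponding diagonal matrix.

### Uniform states

Consider a minimizer $\phi=e^{ikx}u$ among uniform states. Replacing $u_m$ by $|u_m|$ cannot raise the energy, and the stationarity equation then forbids zeros. So we take $u_m>0$. Put

$$
v_m=m+k,\qquad V=\mathrm{diag}(v_m),\qquad I=\sum_m u_m^4,\qquad H(p)=h(p)+2gu^2-\mu .
$$

Stationarity gives $H(k)u=0$ and $\sum v_mu_m^2=0$. Since $u$ is positive, $H(k)\ge0$. The diagonal entries $D_m$ of $H(k)$ obey

$$
D_mu_m=J(u_{m+1}+u_{m-1}),\qquad u_{\pm(S+1)}=0 . \tag{4}
$$

The same equations hold for the minimizer at fixed $k=0$. That minimizer is unique and even in $m$, because the energy is strictly convex in the populations $u_m^2$.

**Lemma 1.** *For $g\ge0$, every minimizer among uniform states has $|k|\le1/2$.*

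*Proof.* By mirror symmetry, suppose $k>1/2$, and let $k'=\mathrm{dist}(k,\mathbb Z)$. Place the $u_m$ in decreasing order on the layers $0,-1,1,-2,\dots$ for odd $N$, or $-\frac12,\frac12,-\frac32,\dots$ for even $N$. Replace $k$ by $k'$.

The interaction energy is unchanged and the trap energy does not increase. The sum $\sum u_mu_{m+1}$ does not decrease, by the discrete rearrangement inequality [13, Theorem 371]. The $N$ values $(m+k')^2$ are the $N$ smallest values of $(m+k)^2$ on the infinite lattice $S+\mathbb Z$. Since also $(S+k')^2<(S+k)^2$, the kinetic energy strictly decreases. ∎

We use three comparisons. First, every normalized $\psi$ satisfies

$$
E[\psi]-E[\phi]=\Big\langle\psi^\dagger H(-i\partial_x)\psi+\tfrac12|\partial_y\psi|^2+g\sum_m(|\psi_m|^2-u_m^2)^2\Big\rangle . \tag{5}
$$

Second, insert the normalized form of $e^{ikx}[u+\tau(f\cos qx+i\chi\sin qx)]$, with real vectors $f,\chi$ and $t=q^2/2>0$. The energy changes by $\tau^2Q/2+O(\tau^3)$, where

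$$
Q=f\cdot[H(k)+t+4gu^2]f+\chi\cdot[H(k)+t]\chi+2q\,f\cdot V\chi . \tag{6}
$$

A ground state has $Q\ge0$. Taking $\chi=f$ gives, for every real unit vector $f$ and every $p$,

$$
\mu\le f\cdot h(p)f+4g\sum_m u_m^2f_m^2 . \tag{7}
$$

Third, if $v_m\neq0$, multiply layer $m$ alone by $e^{-iv_mx}$. This removes its kinetic energy $v_m^2u_m^2/2$ and loses the tunneling energy $2D_mu_m^2$. A ground state therefore has $D_m\ge v_m^2/4$. With (4) and $\|M\|\le2$, this gives

$$
D_m\ge v_m^2/4,\qquad \sum_m v_m^4u_m^2\le64J^2 . \tag{8}
$$

### Proof of Theorem 1

We use Griffiths' second inequality in the following form [14]. In a ferromagnet with an even single-spin measure and a nonnegative field, $m_i$ and $W(m_j)$ have nonnegative covariance whenever $W\ge0$ is even and nondecreasing in $|m|$.

Let $k\ge0$ and $S'=(N'-1)/2$. Consider a ring of $n$ spins $m_i\in\{-S',\dots,S'\}$ with weight

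$$
\prod_i(\tau J)^{(m_i-m_{i+1})^2}\,e^{-\tau[(m_i-k)^2/2+sW(m_i)]},\qquad s\ge0 .
$$

For $\tau J<1$ this is such a ferromagnet. Its partition function therefore obeys $\partial_k\partial_s\log Z\le0$, which gives $Z(k,1)/Z(0,1)\le Z(k,0)/Z(0,0)$.

The transfer matrix is $1-\tau[h(-k)+sW]+O(\tau^2)$, where $h$ has $N'$ layers and no trap. Choose $W=\delta m^2+\Lambda\mathbf 1_{|m|>S}$. Let $\tau\to0$ at fixed $n\tau$, then $n\tau\to\infty$, then $\Lambda\to\infty$. This yields (2).

For odd $N$, let $N'\to\infty$. In Fourier variables the limiting operator is $\frac12(k-i\partial_\theta)^2-2J\cos\theta$ on the circle. By Floquet theory [15], its lowest band $\varepsilon_\infty$ is even, 1-periodic and strictly increasing on $[0,\frac12]$, with $\varepsilon_\infty''(0)>0$. Inequality (2) and Lemma 1 finish the proof. ∎

### Exact ground states at weak repulsion

**Lemma 2.** *Let $\ell(p)$ be the lowest eigenvalue of $H(p)$, built on the minimizer at $k=0$.*

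*(a) If the only global minimum of $\varepsilon$ is at $0$ and $\varepsilon''(0)>0$, the normal state is the unique ground state for small $g$.*

*(b) For each $J_1$ there is $g_1>0$ such that $\ell(p)>0$ for $0<|p|\le\frac12$, for all odd $N$, $J\le J_1$, $\delta\le1$ and $g\le g_1$.*

*Proof.* The function $\ell$ is even and $\ell(0)=0$. It differs from $\varepsilon(p)-\varepsilon(0)$ by at most $2g$. By analytic perturbation theory [16], the difference is $O(gp^2)$ for $|p|\le\frac14$. Part (a) now follows from (5).

For (b), inequality (2) and continuity in $J\in[0,J_1]$ give $\varepsilon(p)-\varepsilon(0)\ge cp^2$ on $|p|\le\frac12$. It remains to check that the $O(gp^2)$ bound is uniform.

The operator $F$ is uniformly bounded relative to $h(p)$. The gap above $\varepsilon(p)$ is also uniformly positive for $|p|\le\frac14$. Indeed, at fixed $\delta$ the lowest eigenvalue converges uniformly to that of the infinite stack, and the second is at least that of the infinite stack. Each of these gaps is positive and continuous on the compact parameter set, including $J=0$. ∎

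For a positive unit vector $u$, write $K=\sum_m u_m^2u_{-m}^2$. The condition $2K>I$ is the familiar two-mode criterion for a plane wave [3,4]. The next lemma shows that it guarantees optimality against all states.

**Lemma 3.** *Suppose $\varepsilon$ has exactly two global minima $\pm k_0\ne0$, with $\varepsilon''(k_0)>0$, and the eigenvector at $k_0$ has $2K>I$. Then for small $g$ the only ground states are a mirror pair of plane waves, up to phases. The bound on $g$ is locally uniform in $J$ and $\delta$.*

*Proof.* Let $\phi=e^{ikx}a$ be a uniform minimizer with $k\geq0$, and set $b_m=a_{-m}$. As $g\to0$, $(k,a)$ tends to the band minimum and its eigenvector. The vectors $a$ and $b$ stay linearly independent, since $\sum ma_m^2=-k$. All constants below are uniform for small $g$.

*Step 1: a nonnegative linear part.* Mirror symmetry gives $b\cdot a^3=a\cdot b^3$. Hence there is a bounded real symmetric matrix $\Gamma$ with $\Gamma a=a^3$ and $\Gamma b=b^3$.

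Put $\tilde H(p)=h(p)-\mu+2g\Gamma$. Then $\tilde H(k)a=\tilde H(-k)b=0$. The lowest band of $\tilde H$ has zero slope at $\pm k$, because $a\cdot Va=0$. For small $g$ this band is therefore nonnegative, with quadratic zeros at $\pm k$ only.

Decompose $z\in\mathbb C^N$ as $z=Aa+Bb+z_\perp$, and define $Zz=k(Aa-Bb)$. Near $p=k$ the lowest eigenvector of $\tilde H(p)$ is $a+O(p-k)$, and the other eigenvalues are bounded away from zero. The same holds near $-k$ with $b$. Elsewhere $\tilde H(p)\ge c(1+p^2)$. Consequently

$$
z^\dagger\tilde H(p)z\ge c\big(|(p-Z)z|^2+|z_\perp|^2\big).
$$

Define $R=\partial_x\psi-iZ\psi$ and

$$
\Phi(z)=\sum_m|z_m|^4-2z^\dagger\Gamma z+I+\Lambda|z_\perp|^2 .
$$

Since $E[\phi]=\mu-gI$, Fourier expansion in $x$ gives

$$
E[\psi]-E[\phi]\ge\big\langle c|R|^2+(c-g\Lambda)|\psi_\perp|^2+\tfrac12|\partial_y\psi|^2+g\Phi(\psi)\big\rangle . \tag{9}
$$

*Step 2: the averaged potential.* Both $\Phi$ and $\nabla\Phi$ vanish on the two circles $\{e^{i\theta}a\}$ and $\{e^{i\theta}b\}$. Let $d(z)$ be the distance to these circles. Let $\bar\Phi$ be the average of $\Phi$ along the flow $e^{isZ}$, which has period $T=2\pi/k$. On $z_\perp=0$,

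$$
\bar\Phi=I(|A|^2+|B|^2-1)^2+2(2K-I)|A|^2|B|^2\ge c\,d^2 .
$$

On bounded sets, a nonzero $z_\perp$ changes the $\Lambda$-independent part by at most $C|z_\perp|(d+|z_\perp|)$. At large $|z|$ the quartic term dominates. So we can fix $\Lambda$ such that $\bar\Phi\ge cd^2$ everywhere and $\Phi\ge cd^2$ outside a bounded set.

*Step 3: the oscillating part.* We use the standard corrector of averaging theory. Let $0\le\zeta\le1$ be a smooth, compactly supported function of $|A|^2+|B|^2+|z_\perp|^2$ that equals one on that bounded set. Define

$$
\Xi(z)=\frac{\zeta(z)}{T}\int_0^Ts\,(\Phi-\bar\Phi)(e^{isZ}z)\,ds .
$$

Integration by parts gives $\nabla\Xi\cdot iZz=\zeta(\Phi-\bar\Phi)$. Also $|\nabla\Xi|\le Cd$, since $\nabla\Xi$ has compact support and vanishes on the circles.

The function $\Xi$ is invariant under constant phases, so $\langle\partial_x\Xi(\psi)\rangle=0$. Hence

$$
\langle\Phi\rangle=\langle\zeta\bar\Phi+(1-\zeta)\Phi\rangle-\langle\nabla\Xi\cdot R\rangle\ge\langle cd^2-Cd|R|\rangle .
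$$

For small $g$, the right side of (9) is now nonnegative. It vanishes only if $d$, $R$ and $\partial_y\psi$ all vanish, which leaves the two plane waves. ∎

### Proof of Theorem 2

*Normal region.* For large $J$, $\varepsilon''=1-O(1/J)$ on $|k|\le\frac12$. Lemmas 1 and 2(a) apply.

*Stripe region.* As $J\to0$ the band minima tend to $\pm\frac12$, with $I\to1$ and $K\to0$. For small $g$, the best uniform state has energy $\min\varepsilon+gI+o(g)$. An equal superposition of two opposite minima has the lower energy $\min\varepsilon+g(I/2+K)$.

*Plane-wave region.* It suffices to verify the hypotheses of Lemma 3, which are open conditions in $(J,\delta)$. We begin at $\delta=0$.

**$N=2$.** For $J<\frac14$ there are two nondegenerate minima, with $k_0^2=\frac14-4J^2$, $K=8J^2$ and $I=1-8J^2$. So $2K>I$ when $J^2>1/24$.

**$N=4$.** Let $e=\min\varepsilon$, $X=k^2$, $A=X+\frac14-2e$ and $B=A+2$. Then

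$$
P(X):=\det\big(2[h(k)-e]\big)=(A^2-X)(B^2-9X)-4J^2(2AB+B^2-3X)+16J^4\ge0 .
$$

The central $2\times2$ block is nonnegative, so $4J^2\le A^2-X$. Using this,

$$
P''(X)\ge6A^2-16A+18-14X>0\qquad(0\le X\le\tfrac14).
$$

Thus $P$ has exactly one zero $k_0^2$ in this interval, and $\varepsilon''(k_0)>0$ if $0<k_0<\frac12$. By uniqueness, $k_0$ is continuous in $J$. It runs from $\frac12$ at small $J$ to $0$ at large $J$. Choose $J$ with $k_0>0$ small enough; then $K$ is close to $I$.

**$N\ge6$.** Take $J=3/5$. For six layers, the matrix $2[h(k)+0.685]$ has diagonal entries $(m+k)^2+1.37$ and off-diagonal entries $-1.2$.

At $k=0$ its even sector is positive definite, because $3.62-1.44/7.62>3.43$ and $0.42-1.44/3.43>0$. At $k=\frac12$ it has a negative eigenvalue, because the five layers with $|m+k|\le2$ give the central pivot

$$
1.37-\frac{2.88}{2.37-1.44/5.37}<0 .
$$

So $\varepsilon_{6,0}(\frac12)<-0.685<\varepsilon_{6,0}(0)$. By (2), zero is not a global minimum for any even $N\ge6$. Also $\min\varepsilon<-0.685$, since adding layers lowers $\varepsilon$.

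Take any global minimum $k\in(0,\frac12]$ and rescale its eigenvector so that $u_{-1/2}=1$. The ratio of $u_m$ to its inner neighbor is $J/(D_m-J\rho)$. Here $\rho$ is the next ratio outward, and $D_m\ge(m+k)^2/2+0.685$.

Induction from the edges bounds this ratio by $1/4$ for $|m|\ge\frac52$. It then gives

$$
u_{-3/2}\le0.58,\qquad u_{3/2}\le0.37\,u_{1/2},\qquad u_{1/2}\le1.03 .
$$

The equation at $m=-\frac12$ gives $0.6(u_{1/2}+u_{-3/2})\ge0.685$, so $u_{1/2}\ge0.56$. Therefore

$$
2K-I\ \propto\ \sum_{m>0}\big(4u_m^2u_{-m}^2-u_m^4-u_{-m}^4\big)\ \ge\ 0.156-\frac{0.58^4}{1-4^{-4}}>0 .
$$

The first number bounds the central term. Each other term is at least $-\max(u_m,u_{-m})^4$.

A weak trap now makes the minimum unique and nondegenerate. Set $J=\frac35(1+2\delta)$ and $\kappa=k/(1+2\delta)$. Completing the square gives

$$
\varepsilon(k)=(1+2\delta)\,[\varepsilon^0(\kappa)+\delta\kappa^2],
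$$

where $\varepsilon^0$ is the untrapped band at $J=3/5$, with the same eigenvectors.

As $\delta\downarrow0$, the minima of the bracket tend to $\pm\kappa_0$, where $\kappa_0$ is the smallest positive global minimum of $\varepsilon^0$. An analytic function is convex near a minimum, so the bracket has positive second derivative near $\kappa_0$. Lemma 3 applies for all small $\delta>0$. ∎

### Proof of Theorem 3(a)

Suppose a plane wave is a ground state. By mirror symmetry and Lemma 1, we may write $u_1=a>u_{-1}=b>0$ and $k=-s$, where $s=a^2-b^2\le\frac12$. In this proof, put

$$
\gamma=1-g,\qquad w=a^2+b^2,\qquad c=\frac{2ab}{w}\in(0,1),\qquad \sigma=w(1+c),\qquad Y=\frac{\gamma c\sigma}{1-w}.
$$

*Step 1: the stationary equations.* The definition of $H$ gives $D_1-D_{-1}=-2\gamma s$. Combined with (4), this gives $Ju_0=2\gamma ab(a+b)$. Hence $0<\gamma<1$ and

$$
D_1=2\gamma b(a+b),\qquad D_{-1}=2\gamma a(a+b),\qquad D_0=wY .
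$$

The remaining equation is $\frac12(D_1+D_{-1})-D_0=\frac12+\delta+g(3w-2)$. Set $z=1-2w$ and $\eta=\sigma-\frac12$. Since $\delta\ge0$, the equation implies

$$
\gamma\big(\eta^2+z+\tfrac34z^2\big)\le\tfrac34z(1+z). \tag{10}
$$

Suppose $z\le0$. Then (10) and $\gamma<1$ give $\eta^2\le-z/4$. Also $\sigma>w$ gives $\eta>-z/2\geq0$, so $z<0$. It follows that

$$
s^2=\tfrac14-\eta^2-z(\tfrac12+\eta)>\tfrac14 ,
$$

a contradiction. Thus $0<z<1$, and (10) gives

$$
\gamma\le\frac{3(1+z)}{4+3z}<\frac67 . \tag{11}
$$

*Step 2: the wave number.* Choose $q^2/2=t=1+z-Y$. We claim that $t>0$ and that

$$
\beta_1=\frac{\max(\frac52\gamma-2,\,0)}{2w+t},\qquad \beta_2=\frac{\gamma(2w+t)}{t}
$$

satisfy $\beta_1+\beta_2\le2$.

If $z\ge\frac13$, then (11) gives $Y\le6(1-z)/(4+3z)\le\frac45$ and $2\gamma w\le\frac8{15}$. Thus $t\ge\frac8{15}\ge2\gamma w$ and $2w+t=2-Y>1$. Hence $\beta_1\le\frac17$ and $\beta_2\le\gamma+1\le\frac{13}7$.

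If $z\le\frac13$, then $\gamma\le\frac45$, so $\beta_1=0$. It suffices to show $t\ge5\gamma w/3$, since then $\beta_2\le\gamma+\frac65\le2$. By (10), this follows from

$$
\frac{3z}{4}\left[\frac{4\sigma(\sigma-w)}{1-z^2}+\frac{5(1-z)}6\right]\le\eta^2+z+\tfrac34z^2 . \tag{12}
$$

Let $\xi=\max(\eta,0)$. Since $\sigma<2w$, we have $\xi+z\le\frac12$. Therefore

$$
\sigma(\sigma-w)\le(\tfrac12+\xi)(\xi+\tfrac z2)\le\xi(1-\tfrac z2)+\tfrac z4\le(1-z^2)\big(\xi+\tfrac9{32}z\big).
$$

Using also $\frac38z\ge\frac34z(\xi+z)$, the right side of (12) exceeds the left by at least

$$
\xi^2-3z\xi+\tfrac38z+\tfrac{17}{32}z^2\ \ge\ \big(\xi-\tfrac98z\big)^2+\tfrac1{64}z^2>0 .
$$

This proves the claim.

*Step 3: the unstable mode.* Put $r=w(1-c^2)>0$, so that $s^2=wr$. In (6), take $f=\alpha(-b,0,a)$ and $\chi=(b,\chi_0,a)$, with components ordered as $m=1,0,-1$. We have

$$
D_1b^2+D_{-1}a^2=w[2\gamma r+(1-w)Y],\qquad J^2\sigma=w^2(1-w)Y^2,\qquad wY+t=(1-w)(2w+t).
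$$

Minimizing over $\chi_0$ with these identities gives

$$
Q/w=\alpha^2F_1+F_2-2q\alpha(1+r),
$$

$$
F_1=2w+t+r\Big(\frac{\gamma c}{1+c}-2g\Big),\qquad F_2=2\gamma r+\frac{2t}{2w+t}.
$$

Here $F_1>0$ because $H(k)+t>0$. Since $c/(1+c)<\frac12$ and $\beta_1+\beta_2\le2$,

$$
F_1F_2\le2t(1+\beta_1r)(1+\beta_2r)\le2t(1+r)^2 .
$$

The last inequality is strict, since equality would need $\beta_1=\beta_2=1$, whereas $\beta_1\le\frac17$. Choosing $\alpha=q(1+r)/F_1$ gives $Q<0$. So the plane wave is not even a local minimum. ∎

### Proof of Theorem 3(b) and (c)

**(b)** Consider a uniform ground state with $0\le k\le\frac12$. The layer labels are integers with mean $-k$, so $\sum v_m^2u_m^2\ge k(1-k)$. By (8), the same sum is at most $8J\le0.16$. Hence $k\le\frac15$, and (8) gives

$$
w:=1-u_0^2\le64(5/4)^4J^2\le\tfrac1{16}. \tag{13}
$$

For $m\ge1$ let $d_m=u_{-m}-u_m$ and $s_m=u_{-m}+u_m$, with $d_0=0$. Then $k=\sum_{m\ge1}ms_md_m$. Subtracting the equations (4) for $\pm m$ gives

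$$
\big[\tfrac12(D_m+D_{-m})+gs_m^2\big]d_m-J(d_{m+1}+d_{m-1})=kms_m .
$$

Multiply by $d_m$, sum over $m\geq1$, and use (8) and the Cauchy–Schwarz inequality:

$$
(\tfrac14-2J)\sum m^2d_m^2\le k^2\le2w\sum m^2d_m^2 .
$$

Since $\frac14-2J\ge0.21>2w$, we get $d=0$ and $k=0$.

**(c)** Suppose a plane wave is a ground state with $J\le J_1$. By (8) and Lemma 1, $u_m^2\le64J_1^2/(|m|-\frac12)^4$ for $m\neq0$. Hence $I\ge c_1$ for some $c_1>0$ depending only on $J_1$. Take $g_1$ from Lemma 2(b) and put $\eta=c_1g_1/2$.

Truncate and normalize the $k=0$ eigenvector of the infinite untrapped stack, so that its energy is at most $\varepsilon_\infty(0)+\eta$. Translate it by $n$ layers, far enough that $u_m^2\le c_1/4$ on its support, and call the result $f$. The truncation length and $n$ can be chosen depending only on $J_1$.

For large $N$ and small $\delta$, $f$ fits in the stack and $f\cdot h(-n)f\le\varepsilon_\infty(0)+2\eta$. Now (7) gives

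$$
\varepsilon_\infty(0)+2gc_1\le\mu\le\varepsilon_\infty(0)+2\eta+gc_1 ,
$$

so $g\le g_1$. By Lemma 2(b) and (5), the normal state then lies strictly below every uniform state with $0<|k|\le\frac12$. This is a contradiction. ∎

### Proof of Theorem 4

Take $g_1$ from Lemma 2(b) with $J_1=1$. Choose $J_0\le1/50$ and $\delta_0\le1/16$ with $\delta_0+2J_0\le2g_1$. Since $\varepsilon(1)\le\delta$ and $\varepsilon(0)\ge-2J$, we have $\Delta\le2g_1$.

Suppose $2g<\Delta$. Lemma 2(b) gives $\ell(p)>0$ for $0<|p|\le\frac12$. The normal state has $\mu\le\varepsilon(0)+2g$, so $\ell(p)\ge\Delta-2g>0$ for $|p|\ge\frac12$. By (5), it is the unique ground state.

Conversely, suppose a uniform ground state exists. It is normal by Theorem 3(b), and $\mu\ge\varepsilon(0)+2g(1-2w)$, with $w=O(J^2)$ by (13).

Let $p$ attain $\Delta$, and let $f$ be its unit eigenvector. The equation for $f_0$ has diagonal coefficient $p^2/2-\varepsilon(p)\ge1/16$, so $f_0^2\le512J^2$. Since $\sum u_m^2f_m^2\le f_0^2+w$, inequality (7) yields $2g(1-4w-2f_0^2)\le\Delta$. After reducing $J_0$, this implies $2g\le(1+CJ^2)\Delta$.

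It remains to find $\Delta$ at $\delta=0$. Let $f$ and $U$ be the lowest eigenvectors of the finite and infinite stacks at momentum $p$. Pairing their equations gives

$$
\varepsilon(p)-\varepsilon_\infty(p)=J\,\frac{f_SU_{S+1}+f_{-S}U_{-S-1}}{f\cdot U}. \tag{14}
$$

As $J\to0$, any $p$ attaining $\Delta$ approaches an integer $j$ with $1\le|j|\le S$, because $\Delta\to0$. When $p\to j$, the eigenvalue recurrence gives both vectors the amplitude $(2J)^n(n!)^{-2}[1+o(1)]$ at distance $n$ from layer $-j$.

The right side of (14) is therefore of order $J^{2(S+1-|j|)}$. It is $O(J^{2S+2})$ at $p=0$, and among $j\ne0$ it is smallest for $|j|=1$. Since $\varepsilon_\infty(p)\ge\varepsilon_\infty(0)=\varepsilon_\infty(1)$, we obtain

$$
\Delta=\frac{J(2J)^{2S-1}}{[(S-1)!\,S!]^2}\,[1+o(1)] .
$$

Dividing by two gives (3). ∎
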